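\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{x^{\ast}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[A short proof of convergence for bandit learning]{A Short Proof of Convergence for Bandit Learning in Concave $N$-Person Games}
\author{Claude}
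\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo, Leslie and Mertikopoulos proved that mirror descent with bandit feedback converges almost surely to Nash equilibrium in strictly monotone games.
We give a short, self-contained proof of this theorem.
It consists of summing one inequality twice, first with the equilibrium as the reference point, and then with the iterate at a stopping time as the reference point.
No martingale limit theorem, subsequence extraction or smoothed game is needed.
The argument also makes no use of Bregman reciprocity, so that hypothesis can be deleted from the theorem.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A player who sees only the payoff of the action just taken has little to learn from.
She can still perturb her action at random, turn the resulting payoff into a gradient estimate, and take a small regularized step.
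This estimate is biased, its variance blows up as the perturbation shrinks, and it is disturbed by the experiments of all the other players.
\citet{BLM18} showed that the procedure nevertheless works: in a strictly monotone game, the actions played converge to the Nash equilibrium with probability $1$.

Their proof follows the Bregman divergence between the equilibrium and the current iterate.
Martingale limit theory shows that this quantity settles down, and an assumption on the regularizer, \emph{Bregman reciprocity}, ensures that it settles at zero.
It is natural to ask \textit{a}) whether the limit theory is needed, and \textit{b}) whether the assumption is.
We show that one change of reference point removes both.

\subsection*{Related work}

Building on \citet{MZ19}, the original proof uses Stokes' theorem to identify the mean of the gradient estimate, as in \citet{FKM05}.
It then applies supermartingale convergence, submartingale convergence and a martingale law of large numbers.
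\citet{DMSV23} extend the result to time-varying games with similar tools, and \citet{MHC24} treat related schemes in a general stochastic approximation framework.

The shortest earlier route that we know goes through the almost-supermartingale theorem of \citet{RS71}, which is standard for payoff-based methods \citep[e.g.,][]{TK16,TZA21}.
That theorem shows that the divergence from equilibrium converges and that the drift is summable.
One then extracts a subsequence that tends to the equilibrium, and uses reciprocity to identify the limit of the divergence.
\citet{NPP25} show that Ville's inequality can replace the convergence theorem in arguments of this kind.
Their criterion needs the divergence to become small, which in this setting is again obtained from reciprocity.

Our proof combines two older ideas.
The first is to examine excursions between two thresholds, as in \citet{BT00}, \citet{Ora20} and \citet{LM22}, where the noise along an excursion is controlled by martingale convergence.
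The second is to use a past iterate as the reference point, as \citet{Zha04} and \citet{SZ13} do at deterministic times to bound the error of the last iterate.
The preliminary estimates are also known.
The prox inequality is standard \citep{CT93,NJLS09}, and computing the bias by a Taylor expansion goes back to \citet{Spa92,Spa97}.
We prove both below.

\subsection*{Our contributions}

We prove the main theorem of \citet[Theorem~5.1]{BLM18} with the same games, the same algorithm and the same parameter conditions.
The step that is new, to our knowledge, is to place the reference point of the divergence at the random start of an excursion.
A single telescoping sum then replaces the limit theorem, the subsequence and the reciprocity assumption of the route above.
The only facts from probability that we use are the basic rules of conditional expectation and monotone convergence.

The simpler proof also gives a stronger theorem, because reciprocity is restrictive.
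For a Legendre regularizer that is continuous on a compact convex body, \citet[Theorem~1]{Pau23} shows that reciprocity holds if and only if the body is a polytope.
For completeness, we also derive the convergence rate of \citet[Theorem~5.2]{BLM18} from the same inequality.

\section{Problem setup and preliminaries}
\label{sec:prelims}

\subsection{Concave games}

Each player $i=1,\dots,N$ has a compact convex action set $\X_i\subset\R^{d_i}$.
Passing to the affine hull if necessary, we take $\X_i$ to have nonempty interior, and we write $\X=\prod_i\X_i\subset\R^d$.
The payoff $u_i\colon\X\to\R$ is bounded and Borel (for instance, continuous), and it is concave and differentiable in $x_i$.
The individual gradients $v_i(x)=\nabla_{x_i}u_i(x_i;x_{-i})$ are Lipschitz on $\X$, and $v=(v_1,\dots,v_N)$.
All norms are Euclidean.\footnote{Lipschitz continuity and strong convexity hold in every norm if they hold in one, so this only affects constants.}

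\subsection{Nash equilibrium and monotone games}

A profile $\eq$ is a \emph{Nash equilibrium} if each $\eq_i$ maximizes $u_i(\cdot\,;\eq_{-i})$.
By concavity, this is equivalent to
\begin{equation}
\label{eq:NE}
\tag{NE}
\ip{v_i(\eq)}{x_i-\eq_i}\le0
\quad\text{for all $i$ and all $x_i\in\X_i$}.
\end{equation}
If $\Pi$ denotes the projection onto $\X$, these profiles are the fixed points of $x\mapsto\Pi(x+v(x))$, so one exists by Brouwer's theorem.

Following \citet{Ros65}, the game is (strictly) \emph{monotone} if there are weights $\lambda_i>0$ with
\begin{equation}
\label{eq:DSC}
\tag{DSC}
\sum_i\lambda_i\ip{v_i(x')-v_i(x)}{x_i'-x_i}<0
\quad\text{for all distinct $x,x'\in\X$}.
\end{equation}
Together with \eqref{eq:NE}, this gives
\begin{equation}
\label{eq:VI}
\tag{VI}
\sum_i\lambda_i\ip{v_i(x)}{x_i-\eq_i}<0
\quad\text{for all $x\in\X\setminus\{\eq\}$}.
\end{equation}
A second equilibrium $x$ would make this sum nonnegative, so $\eq$ is unique.

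\section{Regularized learning}
\label{sec:learning}

Each player has a continuous, strongly convex \emph{regularizer} $h_i\colon\X_i\to\R$, extended by $+\infty$ outside $\X_i$.
Its subdifferential is assumed to have a continuous selection $\nabla h_i$ on $\dom\partial h_i$, a set which contains the interior of $\X_i$.
Let $h(x)=\sum_ih_i(x_i)$ and let $K>0$ be a modulus of strong convexity for $h$.
For $a\in\X$ and $x\in\dom\partial h$, the \emph{Bregman divergence} is
\[
D(a,x)=h(a)-h(x)-\ip{\nabla h(x)}{a-x}.
\]
We call $a$ the \emph{anchor}.
Clearly $D(x,x)=0$, and strong convexity gives
\begin{equation}
\label{eq:lower}
D(a,x)\ge\tfrac K2\norm{a-x}^2.
\end{equation}
A mirror step from $x$ along $y\in\R^d$ leads to the point
\begin{equation}
\label{eq:prox}
P_x(y)=\argmin_{x'\in\X}\,\{\ip{y}{x-x'}+D(x',x)\}.
\end{equation}
This minimization separates across players.
For $h=\frac12\norm{\cdot}^2$, it gives the projected step $P_x(y)=\Pi(x+y)$.

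Reciprocity is the further requirement that $D(a,x)\to0$ whenever $x\to a$.
We do not impose it, so regularizers like the following are allowed.

\begin{example}[{\citealp[Section~2.1]{Pau23}}]
\label{ex:disc}
On the unit disc, $h(x)=-\sqrt{1-\norm{x}^2}$ satisfies all our assumptions.
If $\norm{a}=1$, then $D(a,x)=(1-\ip{a}{x})/\sqrt{1-\norm{x}^2}$, which is unbounded in every neighborhood of $a$.
\end{example}

\section{Bandit feedback}
\label{sec:feedback}

Each player fixes a closed ball in $\X_i$, with center $p_i$ and radius $r_i>0$.
The step-sizes $\gamma_n>0$, the query radii $0<\delta_n<\min_ir_i$ and the initial point $X_1\in\dom\partial h$ are deterministic.
At stage $n$, player $i$ draws $Z_{i,n}$ uniformly from the unit sphere of $\R^{d_i}$, independently of all other draws.
The algorithm of \citet{BLM18} is
\begin{equation}
\label{eq:MD}
\tag{MD-b}
\begin{aligned}
\hat X_{i,n}&=X_{i,n}+\delta_n\bigl[Z_{i,n}-r_i^{-1}(X_{i,n}-p_i)\bigr],\\
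\hat v_{i,n}&=(d_i/\delta_n)\,u_i(\hat X_n)\,Z_{i,n},\\
X_{n+1}&=P_{X_n}(\gamma_n\hat v_n).
\end{aligned}
\end{equation}
Here $\hat X_{i,n}$ is the action actually played.
It is feasible because it is a convex combination of $X_{i,n}$ and $p_i+r_iZ_{i,n}$.
Since $\X$ and the payoffs are bounded,
\begin{equation}
\label{eq:sizes}
\norm{\hat X_n-X_n}=\bigoh(\delta_n)
\quad\text{and}\quad
\norm{\hat v_n}=\bigoh(1/\delta_n).
\end{equation}
Throughout, the constants in $\bigoh(\cdot)$ are deterministic and independent of $n$.
We write $\F_n$ for the $\sigma$-algebra generated by the draws before stage $n$, so that $X_n$ is $\F_n$-measurable.

\section{Convergence analysis and results}
\label{sec:results}

Our main result is the convergence theorem of \citet{BLM18}, without the reciprocity assumption.

\begin{theorem}
\label{thm:main}
Let $\eq$ be the Nash equilibrium of a monotone game, and let \eqref{eq:MD} be run with
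\begin{equation}
\label{eq:params}
\gamma_n\to0,\quad\delta_n\to0,\quad
\sum_n\gamma_n=\infty,\quad
\sum_n\gamma_n\delta_n<\infty,\quad
\sum_n\frac{\gamma_n^2}{\delta_n^2}<\infty.
\end{equation}
Then $\hat X_n\to\eq$ with probability $1$.
\end{theorem}

The idea is to regard $\gamma_n$ as the duration of stage $n$.
Anchoring the divergence at $\eq$ shows that the expected total time spent at distance at least $\eps$ from $\eq$ is finite.
If the process is at distance at least $2\eps$ at a late stage, it must therefore come back within distance $\eps$ in very little time.
Anchoring the divergence at the point where this return trip starts shows that such a fast trip is unlikely.
In both cases the anchor is already known when the step is taken, so the noise disappears on taking expectations.
Appendix~\ref{app:convergence} gives the full argument.

The same inequality yields the known rate for \emph{$\beta$-strongly monotone} games, meaning those for which the sum in \eqref{eq:DSC} is at most $-\frac\beta2\norm{x'-x}^2$ with $\beta>0$.
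Since $\beta$ and the weights can be scaled together, a condition on $\beta$ requires a normalization.
The proof in \citet{BLM18} is written for $\lambda_i=1$, and we allow any weights $\lambda_i\le1$.

\begin{theorem}
\label{thm:rate}
Let the game be $\beta$-strongly monotone with weights $\lambda_i\le1$.
If \eqref{eq:MD} is run with Euclidean projections, $\gamma_n=\gamma/n$ and $\delta_n=\delta/n^{1/3}$, where $\gamma>1/(3\beta)$, then $\E\norm{\hat X_n-\eq}^2=\bigoh(n^{-1/3})$.
\end{theorem}

This is proved in Appendix~\ref{app:rate}.
Under an additional smoothness assumption, \citet{DFR21} obtain a faster rate for a differently tuned version of the method.

\section{Concluding remarks}
\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} never shows that $D(\eq,X_n)$ converges.
This is why it applies even when the divergence is unbounded near the equilibrium, as in Example~\ref{ex:disc}.
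Monotonicity enters only through \eqref{eq:VI}, so the theorem also holds for any equilibrium satisfying that inequality.
We have not tried to weaken the conditions \eqref{eq:params}.

\appendix

\section{The prox inequality}
\label{app:prox}

We need one deterministic fact about mirror steps.

\begin{lemma}
\label{lem:prox}
Let $x\in\dom\partial h$, $y\in\R^d$ and $x^+=P_x(y)$.
Then $x^+\in\dom\partial h$ and, for all $a\in\X$,
\[
D(a,x^+)-D(a,x)\le\ip{y}{x-a}+\frac{\norm{y}^2}{2K}.
\]
\end{lemma}

\begin{proof}
Put $\theta=\nabla h(x)+y$.
By \eqref{eq:prox}, $x^+$ minimizes $h-\ip{\theta}{\cdot}$, so $\theta\in\partial h(x^+)$.
If $a$ is interior, then so is $x_t=x^++t(a-x^+)$ for $0<t\le1$, and the monotonicity of $\partial h$ gives $\ip{\nabla h(x_t)-\theta}{a-x^+}\ge0$.
Letting $t\to0$, we obtain
\[
\ip{\nabla h(x^+)-\nabla h(x)}{x^+-a}\le\ip{y}{x^+-a},
\]
and this extends to all $a\in\X$ by continuity in $a$.
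By the definition of $D$ and \eqref{eq:lower},
\begin{align*}
D(a,x^+)-D(a,x)
&=\ip{\nabla h(x^+)-\nabla h(x)}{x^+-a}-D(x^+,x)\\
&\le\ip{y}{x-a}+\ip{y}{x^+-x}-\tfrac K2\norm{x^+-x}^2.
\end{align*}
The last two terms add up to at most $\norm{y}^2/(2K)$.
\end{proof}

In particular, \eqref{eq:MD} is well defined.
By induction, $\sup_{a\in\X}D(a,X_n)$ is bounded by a deterministic constant for each $n$, so the expectations of $D$ below are finite.

\section{Asymptotic convergence analysis}
\label{app:convergence}

Replacing $(u_i,h_i)$ by $(\lambda_iu_i,\lambda_ih_i)$ multiplies player $i$'s objective in the mirror step by $\lambda_i$.
It changes neither the iterates nor the equilibrium, so \emph{we assume from now on that $\lambda_i=1$ for all $i$}.
The whole analysis rests on the following inequality, in which the anchor may be random.

\begin{lemma}
\label{lem:step}
There is a constant $C$ such that, with $e_n=C(\gamma_n\delta_n+\gamma_n^2/\delta_n^2)$, every $\F_n$-measurable anchor $a\in\X$ satisfies
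\begin{equation}
\label{eq:step}
\E\bigl[D(a,X_{n+1})-D(a,X_n)\bigm|\F_n\bigr]
\le\gamma_n\ip{v(X_n)}{X_n-a}+e_n.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\F_n$ and drop the index $n$.
The point $\bar X_i=\hat X_i-\delta Z_i$ is a nonrandom convex combination of $X_i$ and $p_i$.
The segment from $(\bar X_i;\hat X_{-i})$ to $\hat X$ lies in $\X$, within $\bigoh(\delta)$ of $X$.
Since $v_i$ is Lipschitz, the mean value theorem gives
\[
u_i(\hat X)=u_i(\bar X_i;\hat X_{-i})+\delta\ip{v_i(X)}{Z_i}+\bigoh(\delta^2).
\]
The first term on the right is independent of $Z_i$.
By symmetry, $\E Z_i=0$ and $\E[Z_iZ_i^{\top}]=I/d_i$.
Multiplying by $(d_i/\delta)Z_i$ and taking expectations therefore gives $\E\hat v_i=v_i(X)+\bigoh(\delta)$.
Now apply Lemma~\ref{lem:prox} with $y=\gamma\hat v$ and take expectations, using \eqref{eq:sizes} and the boundedness of $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
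Fix $\eps>0$ and let $A_n$ be the event $\{\norm{X_n-\eq}\ge\eps\}$.

\smallskip
\emph{Step 1: Anchor at the equilibrium.}
By \eqref{eq:VI}, continuity and compactness, there is a $c>0$ such that $\ip{v(X_n)}{X_n-\eq}\le-c\,\one_{A_n}$ for all $n$.
Take expectations in \eqref{eq:step} with $a=\eq$ and sum.
Since $D\ge0$,
\begin{equation}
\label{eq:time}
c\sum_n\gamma_n\Prob(A_n)\le D(\eq,X_1)+\sum_ne_n<\infty.
\end{equation}
Thus $\sum_n\gamma_n\one_{A_n}<\infty$ almost surely.
As $\sum_n\gamma_n=\infty$, it follows that almost surely $\norm{X_n-\eq}<\eps$ for infinitely many $n$.

\smallskip
\emph{Step 2: Anchor at the start of an excursion.}
Fix $m\ge1$ and, with $\inf\varnothing=\infty$, define
\[
\sigma=\inf\{n\ge m:\norm{X_n-\eq}\ge2\eps\},
\qquad
\tau=\inf\{n\ge\sigma:\norm{X_n-\eq}<\eps\}.
\]
Let $\Delta_n=D(X_{\sigma\wedge n},X_{\tau\wedge n})$.
Then $\Delta_m=0$, and $\Delta_{n+1}=\Delta_n$ outside the event $\{\sigma\le n<\tau\}$.
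This event belongs to $\F_n$ and is contained in $A_n$.
On it, $\Delta_{n+1}-\Delta_n=D(a,X_{n+1})-D(a,X_n)$ for the $\F_n$-measurable anchor $a=X_{\sigma\wedge n}$.
With $G=\max_{x,x'\in\X}\ip{v(x)}{x-x'}\ge0$, inequality \eqref{eq:step} gives
\[
\E[\Delta_{n+1}-\Delta_n]\le G\gamma_n\Prob(A_n)+e_n.
\]
If $\tau\le n$, then $\norm{X_\sigma-X_\tau}\ge\eps$, so $\Delta_n\ge K\eps^2/2$ by \eqref{eq:lower}.
Hence, for all $n\ge m$,
\[
\frac{K\eps^2}{2}\,\Prob(\tau\le n)\le\E\Delta_n\le\sum_{k\ge m}\bigl[G\gamma_k\Prob(A_k)+e_k\bigr].
\]
By Step~1, $\tau$ is almost surely finite whenever $\sigma$ is.
Letting $n\to\infty$, we obtain
\[
\Prob\bigl(\norm{X_n-\eq}\ge2\eps\text{ for some }n\ge m\bigr)
\le\frac{2}{K\eps^2}\sum_{k\ge m}\bigl[G\gamma_k\Prob(A_k)+e_k\bigr].
\]
By \eqref{eq:time}, the right-hand side tends to $0$ as $m\to\infty$.
Therefore $\limsup_n\norm{X_n-\eq}\le2\eps$ almost surely.
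Taking $\eps=1,\frac12,\frac13,\dots$ shows that $X_n\to\eq$ almost surely, and then $\hat X_n\to\eq$ by \eqref{eq:sizes}.
\end{proof}

\section{Finite-time analysis}
\label{app:rate}

The rate follows from Lemma~\ref{lem:step} by an induction in the style of \citet{Chu54}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
After the rescaling of Appendix~\ref{app:convergence}, $D(\eq,x)=\frac12\sum_i\lambda_i\norm{x_i-\eq_i}^2$, where $\lambda_i\le1$ are the original weights.
Strong monotonicity and \eqref{eq:NE} give
\[
\ip{v(x)}{x-\eq}\le-\tfrac\beta2\norm{x-\eq}^2\le-\beta D(\eq,x).
\]
Put $b_n=\E D(\eq,X_n)$ and $\kappa=\beta\gamma>\frac13$.
By \eqref{eq:step}, there is a constant $C'$ with
\[
b_{n+1}\le(1-\kappa/n)\,b_n+C'n^{-4/3}.
\]
Choose an integer $n_0\ge\kappa$ and a constant $B\ge C'/(\kappa-\frac13)$ with $b_{n_0}\le Bn_0^{-1/3}$.
If $n\ge n_0$ and $b_n\le Bn^{-1/3}$, then
\[
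b_{n+1}\le B\bigl(n^{-1/3}-\tfrac13n^{-4/3}\bigr)\le B(n+1)^{-1/3}
\]
by the convexity of $t\mapsto t^{-1/3}$.
So $b_n=\bigoh(n^{-1/3})$, and the claim follows from \eqref{eq:lower} and \eqref{eq:sizes}.
\end{proof}

\end{document}
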